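\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bx}{{\partial X}}
\newcommand{\mul}{\mu_\lambda}
\newcommand{\Newton}{N^{1,p}(X,\mu_\lambda)}
\newcommand{\LX}{L^{p}(X,\mu_\lambda)}
\newcommand{\Besov}{\mathcal B^{\theta,\lambda}_{p}(\partial X)}
\newcommand{\dBesov}{\dot{\mathcal B}^{\theta,\lambda}_{p}(\partial X)}
\newcommand{\aBesov}{\mathcal B^{0,\lambda}_{\alpha,p}(\partial X)}
\newcommand{\dyadic}{\mathscr Q}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf A short proof of the dyadic trace theorem\\ on regular trees
\footnotetext{\hspace{-0.35cm}
2020 {\it Mathematics Subject Classification}: 46E35, 46E36
\endgraf{{\it Key words and phrases}: trace space, regular tree, dyadic energy, conditional expectation}}}
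\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koskela and Wang identified the traces of weighted first order Sobolev spaces on a regular tree with Besov-type spaces given by dyadic energies. We give a short, self-contained proof of their theorem for the full range of parameters. Applied to a sparser set of levels, the same argument determines the trace space at the critical exponent.
\end{abstract}

\section{Introduction}

Trace theorems for Sobolev functions go back to Gagliardo \cite{Ga} and his contemporaries, and they are now available on many metric measure spaces. For a regular tree $X$ with an exponentially decaying metric and measure, Bj\"orn, Bj\"orn, Gill and Shanmugalingam \cite{BBGS} showed that the traces of Newtonian functions form a Besov space on the Cantor-type boundary $\bx$.

Koskela and Wang \cite{KW} extended this result to the length element and measure
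\begin{equation}\label{data}
ds=e^{-\epsilon|x|}\,d|x|,\qquad d\mul=e^{-\beta|x|}(|x|+C)^\lambda\,d|x|.
\end{equation}
They described the traces as the space $\Besov$ of those $u\in L^p(\bx)$ that have finite dyadic energy
\begin{equation}\label{energy}
\|u\|^p_{\dBesov}=\sum_{n=1}^\infty e^{\epsilon n\theta p}n^\lambda\sum_{I\in\dyadic_n}\nu(I)\,|u_I-u_{\widehat I}|^p .
\end{equation}
Here $\dyadic_n$ is the $n$th dyadic partition of $\bx$, $\widehat I$ is the parent of $I$, and $u_I$ is the mean of $u$ over $I$ with respect to the boundary measure $\nu$. Their main theorem, \cite[Theorem 1.1]{KW}, is the following.

\begin{thm}\label{main}
Let $X$ be a $K$-ary tree, $K\ge2$, and let $\epsilon>0$, $\beta>\log K$ and $\lambda\in\mathbb R$. If $1\le p<\infty$ and
\begin{equation}\label{theta}
\theta:=1-\frac{\beta-\log K}{\epsilon p}
\end{equation}
is positive, then $\Besov$ is the trace space of $\Newton$.
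\end{thm}

Saying that $\mathbb X$ is the {\it trace space} of $\Newton$ will mean two things. First, for each $f\in\Newton$ the limit
\begin{equation}\label{trace}
Tf(\xi)=\lim_{[0,\xi)\ni x\to\xi}f(x)
\end{equation}
exists for $\nu$-a.e.\ $\xi\in\bx$, and the linear operator $T:\Newton\to\mathbb X$ is bounded. Second, $T$ has a bounded linear right inverse.

Most of the work in \cite{KW} goes into the boundedness of $T$. There the difference $|Tf(\xi)-Tf(\zeta)|^p$ is estimated along a pair of rays, using H\"older's inequality with an auxiliary exponent $\kappa\in(0,\theta)$. The result is averaged over $I\times\widehat I$, converted into an integral over the tree, and resummed over the levels. A second computation of this kind gives the existence of $Tf$ and its $L^p$-bound. The later proof for Orlicz--Sobolev spaces in \cite{W} follows the same scheme.

We instead regard the values of $f$ at level $n$ as a step function $f_n$ on $\bx$, and take $L^p(\bx)$-norms at the outset. The inner sum in \eqref{energy} is $\|\Delta_nu\|_p^p$, where the martingale difference operator $\Delta_n$ has norm at most $2$ and annihilates $f_{n-1}$. Hence
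\[
\|\Delta_nTf\|_p\le2\,\|Tf-f_{n-1}\|_p .
\]
The right-hand side is bounded by the tail of a numerical series, and the triangle inequality in $\ell^p$ controls all these tails at once. This one estimate gives the existence of the trace, its $L^p$-bound and its energy bound. We need no pairs of rays, double averages, auxiliary exponent or Lebesgue points, and $p=1$ is not a separate case.

The individual ingredients are known. The trace and extension operators for Theorem \ref{main} are those of \cite{BBGS,KW}. The polar formula \eqref{polar} is a form of \cite[Lemma 3.1]{KNW}, where it is used to obtain traces in $L^p(\bx)$. The tail estimate is a discrete Hardy inequality, used as in the theory of approximation spaces \cite{DL,Pi}. For $p=2$, traces on trees are studied through Haar-type expansions and limits of step functions in \cite{FNP}. The closest use of martingales that we know is by Jiang and Luli \cite{JL}, who build on \cite{FK}. They identify functions on a finite tree with adapted sequences and use the same cancellation, see \cite[(4.9)]{JL}. Together with the inequalities of Doob and Hardy, it gives them linear extension operators for arbitrary weights and $1<p<\infty$. No result from these works is assumed below.

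The proof also adapts to $\theta=0$. One keeps only a geometrically growing sequence of levels $\alpha(n)$, which leads to the space $\aBesov$ of Definition \ref{def-alpha}.

\begin{thm}\label{critical}
Let $X$ be a $K$-ary tree, $K\ge2$, and let $\epsilon>0$ and $\beta>\log K$. If $p=(\beta-\log K)/\epsilon\ge1$ and $\lambda>p-1$, then $\aBesov$ is the trace space of $\Newton$.
\end{thm}

For $p=1$ this is \cite[Theorem 1.3]{KW}. For $p>1$ it answers the question about the range of $T$ raised at the end of \cite[Section 3.2]{KW}. We take the idea of selecting levels from \cite{KW}; for Euclidean counterparts see \cite{Ty,HWWX}.

Section \ref{prelim} contains the definitions and the elementary facts that we use. The two theorems are proved in Section \ref{proofs}.

We write $A\lesssim B$ if $A\le cB$ with $c$ depending only on the fixed parameters of the spaces, and $A\approx B$ if $A\lesssim B\lesssim A$. The norm of $L^p(\bx)=L^p(\bx,\nu)$ is denoted by $\|\cdot\|_p$. The number $\theta$ is always given by \eqref{theta}, so that $\theta<1$.

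\section{Preliminaries}\label{prelim}

\subsection{Regular trees and their boundaries}

In a $K$-ary tree $X$ with root $0$, every vertex has $K$ children. The edges are part of $X$, each being a copy of the unit interval with Lebesgue measure $d|x|$. The {\it level} $|x|$ of a point is its distance from $0$ when edges have length one. The metric $d_X$ is the path metric of the length element $ds$ in \eqref{data}.

The boundary $\bx$ consists of the points added when $(X,d_X)$ is completed. It is compact, and its points $\xi$ correspond to the infinite rays $[0,\xi)$ from the root. For a vertex $x$, let $I_x=\{\xi\in\bx:x\in[0,\xi)\}$. The family $\dyadic_n=\{I_x:|x|=n\}$ partitions $\bx$ into $K^n$ balls of diameter $2e^{-\epsilon n}/\epsilon$. For $n\ge1$, the member of $\dyadic_{n-1}$ containing $I\in\dyadic_n$ is denoted by $\widehat I$.

Let $\xi(t)$ be the point of $[0,\xi)$ at level $t\ge0$. A function $h$ on $X$ defines the functions
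\[
h_t(\xi):=h(\xi(t)),\qquad \xi\in\bx .
\]
If $t\le n$, then $h_t$ is constant on each member of $\dyadic_n$.

\subsection{Measures on $X$ and on $\bx$}

The measure $\mul$ is given by \eqref{data}, with any fixed $C>0$. On $\bx$ we fix a Borel measure $\nu$ such that $\nu(I)\approx K^{-n}$ for $I\in\dyadic_n$. This holds for the uniform probability measure, and for every Ahlfors $(\log K)/\epsilon$-regular measure.

Let $h$ be a Borel function on $X$ and let $n-1<t\le n$. The values of $h_t$ on the $K^n$ members of $\dyadic_n$ are the values of $h$ at the $K^n$ points of level $t$. Thus $\sum_{|x|=t}|h(x)|^p\approx K^t\|h_t\|_p^p$. Multiply by the density of $\mul$ and integrate in $t$. Since $K^te^{-\beta t}=e^{\epsilon(\theta-1)pt}$, we get
\begin{equation}\label{polar}
\int_X|h|^p\,d\mul\approx\int_0^\infty\|e^{-\epsilon t}h_t\|_p^p\,\omega(t)\,dt,
\qquad \omega(t):=e^{\epsilon\theta pt}(1+t)^\lambda .
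\end{equation}
In particular, because $\theta<1$,
\begin{equation}\label{sup}
\|h\|_{\LX}\lesssim\sup_{t\ge0}\|h_t\|_p .
\end{equation}

\subsection{Newtonian spaces on $X$}

An {\it upper gradient} of $f:X\to\mathbb R$ is a Borel function $g:X\to[0,\infty]$ with
\[
|f(x)-f(y)|\le\int_{[x,y]}g\,ds\qquad\text{for all }x,y\in X,
\]
where $[x,y]$ is the geodesic between $x$ and $y$. The space $\Newton$ is defined by the finiteness of
\[
\|f\|_{\Newton}^p=\int_X|f|^p\,d\mul+\inf_g\int_Xg^p\,d\mul ,
\]
with $g$ ranging over the upper gradients of $f$. Its members are continuous, since a function in $\LX$ is integrable on every edge.

\subsection{Besov-type spaces on $\bx$}

For $u\in L^1(\bx)$, let $P_nu$ be the function that equals $u_I=\nu(I)^{-1}\int_Iu\,d\nu$ on each $I\in\dyadic_n$. If $u\in L^p(\bx)$, then
\begin{equation}\label{Pn}
\|P_nu\|_p\le\|u\|_p\qquad\text{and}\qquad\lim_{n\to\infty}\|P_nu-u\|_p=0 .
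\end{equation}
The first statement is Jensen's inequality. The second holds for continuous $u$ by uniform continuity, and then for all $u$ by density and the first statement.

\begin{defn}
The space $\Besov$ is the set of $u\in L^p(\bx)$ for which \eqref{energy} is finite, normed by $\|u\|_p+\|u\|_{\dBesov}$.
\end{defn}

With $\Delta_n=P_n-P_{n-1}$ and $w_n=e^{\epsilon\theta n}n^{\lambda/p}$, the energy \eqref{energy} reads
\begin{equation}\label{energy2}
\|u\|^p_{\dBesov}=\sum_{n=1}^\infty w_n^p\,\|\Delta_nu\|_p^p .
\end{equation}
Note that $w_n^p\approx\omega(t)$ for $n-1\le t\le n$.

The next definition is needed only for Theorem \ref{critical}. For $p=1$ it gives the space $\mathcal B^{0,\lambda}_\alpha(\bx)$ of \cite{KW}.

\begin{defn}\label{def-alpha}
Fix positive integers $\alpha(n)$, $n\ge0$, such that $1<c_0\le\alpha(n+1)/\alpha(n)\le c_1$, for instance $\alpha(n)=2^n$. The space $\aBesov$ is the set of $u\in L^p(\bx)$ with finite norm
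\[
\|u\|_p+\Big(\sum_{n=1}^\infty\alpha(n)^{\lambda-p+1}\|P_{\alpha(n)}u-P_{\alpha(n-1)}u\|_p^p\Big)^{1/p}.
\]
\end{defn}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}\label{s-main}

\begin{proof}
{\bf Trace Part:} Let $g\in\LX$ be an upper gradient of $f\in\Newton$. For $n\ge1$ put
\[
G_n(\xi)=\int_{n-1}^ne^{-\epsilon t}g_t(\xi)\,dt,\qquad r_n=\sum_{j=0}^\infty\|G_{n+j}\|_p .
\]
Thus $G_n(\xi)$ is the integral of $g\,ds$ over the $n$th edge of $[0,\xi)$. By Jensen's inequality and \eqref{polar},
\begin{equation}\label{edges}
\sum_{n=1}^\infty w_n^p\|G_n\|_p^p\lesssim\int_0^\infty\|e^{-\epsilon t}g_t\|_p^p\,\omega(t)\,dt\approx\|g\|^p_{\LX}.
\end{equation}
Since $1\le(n+j)/n\le1+j$, we have $w_n\le b_jw_{n+j}$ with $b_j=e^{-\epsilon\theta j}(1+j)^{|\lambda|/p}$, and $\sum_jb_j<\infty$ because $\theta>0$. The triangle inequality in $\ell^p$ now gives
\begin{equation}\label{tails}
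\Big(\sum_{n=1}^\infty w_n^pr_n^p\Big)^{1/p}
\le\sum_{j=0}^\infty b_j\Big(\sum_{n=1}^\infty w_{n+j}^p\|G_{n+j}\|_p^p\Big)^{1/p}
\lesssim\|g\|_{\LX}.
\end{equation}

In particular $r_1\lesssim\|g\|_{\LX}$, so $\int_{[0,\xi)}g\,ds=\sum_nG_n(\xi)$ is finite for $\nu$-a.e.\ $\xi$. For such $\xi$, the upper gradient inequality shows that the limit \eqref{trace} exists and that $|Tf(\xi)-f_t(\xi)|\le\sum_{k\ge n}G_k(\xi)$ when $t\ge n-1$. Hence
\begin{equation}\label{approx}
\|Tf-f_t\|_p\le r_n\qquad\text{for }t\ge n-1 .
\end{equation}
Taking $n=1$, averaging over $0<t<1$ and using \eqref{polar}, we obtain
\begin{equation}\label{Lp}
\|Tf\|_p\le\int_0^1\|f_t\|_p\,dt+r_1\lesssim\|f\|_{\LX}+\|g\|_{\LX}.
\end{equation}
Both $P_n$ and $P_{n-1}$ fix $f_{n-1}$, so \eqref{Pn} and \eqref{approx} yield
\begin{equation}\label{cancel}
\|\Delta_nTf\|_p=\|\Delta_n(Tf-f_{n-1})\|_p\le2r_n .
\end{equation}
By \eqref{energy2} and \eqref{tails}, $\|Tf\|_{\dBesov}\lesssim\|g\|_{\LX}$. Adding \eqref{Lp} and taking the infimum over $g$ shows that $T$ is bounded.

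\medskip
{\bf Extension Part:} Given $u\in\Besov$, let $Eu$ equal $u_{I_x}$ at each vertex $x$ and be affine with respect to $d_X$ on each edge. Then $E$ is linear and $(Eu)_n=P_nu$. For $n-1\le t\le n$, the function $(Eu)_t$ is a convex combination of $P_{n-1}u$ and $P_nu$. So $\|Eu\|_{\LX}\lesssim\|u\|_p$ by \eqref{sup} and \eqref{Pn}.

The absolute value $g$ of the slope of $Eu$ is an upper gradient of $Eu$. For $n-1<t<n$, the edges through level $t$ have $d_X$-length comparable to $e^{-\epsilon t}$, so $e^{-\epsilon t}g_t\approx|\Delta_nu|$. By \eqref{polar},
\[
\int_Xg^p\,d\mul\approx\sum_{n=1}^\infty w_n^p\|\Delta_nu\|_p^p=\|u\|^p_{\dBesov}.
\]
Thus $E:\Besov\to\Newton$ is bounded. Finally, $(Eu)_n=P_nu$ tends to $TEu$ almost everywhere by the Trace Part, and to $u$ in $L^p(\bx)$ by \eqref{Pn}. Hence $TEu=u$.
\end{proof}

\subsection{Proof of Theorem \ref{critical}}

\begin{proof}
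Now $\theta=0$ and $\omega(t)=(1+t)^\lambda$. Let $t_0=0$, and for $n\ge1$ let $t_n=\alpha(n)$ and $l_n=t_n-t_{n-1}$. In this proof we use
\[
\Delta_n=P_{t_n}-P_{t_{n-1}},\qquad w_n=t_n^{(\lambda-p+1)/p}.
\]
The series $\sum_nw_n^p\|\Delta_nu\|_p^p$ differs from that in Definition \ref{def-alpha} only in its first term. Both first terms are $\lesssim\|u\|_p^p$, so the two series give equivalent norms.

The growth condition on $\alpha$ implies $w_{n+1}\approx w_n$, and also $l_n\approx t_n\approx1+t$ for $t_{n-1}\le t\le t_n$. Therefore
\begin{equation}\label{layer}
\omega(t)\approx l_n^{p-1}w_n^p\qquad\text{for }t_{n-1}\le t\le t_n .
\end{equation}
Moreover $w_n\le b_jw_{n+j}$ with $b_j=c_0^{-j(\lambda-p+1)/p}$, and $\sum_jb_j<\infty$ because $\lambda>p-1$.

\medskip
{\bf Trace Part:} With $f$ and $g$ as before, put $G_n=\int_{t_{n-1}}^{t_n}e^{-\epsilon t}g_t\,dt$ and $r_n=\sum_{j\ge0}\|G_{n+j}\|_p$. Jensen's inequality gives
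\[
\|G_n\|_p^p\le l_n^{p-1}\int_{t_{n-1}}^{t_n}\|e^{-\epsilon t}g_t\|_p^p\,dt ,
\]
so \eqref{edges} holds by \eqref{layer}. Then \eqref{tails}--\eqref{cancel} follow word for word, with the level $n-1$ replaced by $t_{n-1}$. Hence $T:\Newton\to\aBesov$ is well defined and bounded.

\medskip
{\bf Extension Part:} Let $u\in\aBesov$. We spread the increment $\Delta_nu$ over the whole layer that follows level $t_n$. Set $F_t=P_0u$ for $0\le t\le t_1$, and
\begin{equation}\label{delay}
F_t=P_{t_{n-1}}u+\frac{t-t_n}{l_{n+1}}\,\Delta_nu\qquad\text{for }t_n\le t\le t_{n+1},\ n\ge1 .
\end{equation}
For $t\ge t_n$, the point $\xi(t)$ determines the member of $\dyadic_{t_n}$ that contains $\xi$. So $F_t(\xi)$ depends only on $\xi(t)$, and we have defined a continuous function $F$ on $X$ that depends linearly on $u$. By convexity, \eqref{sup} and \eqref{Pn}, we have $\|F\|_{\LX}\lesssim\|u\|_p$.

An upper gradient $g$ of $F$ is given by $g_t=0$ for $t\le t_1$ and $e^{-\epsilon t}g_t=|\Delta_nu|/l_{n+1}$ for $t_n<t\le t_{n+1}$. By \eqref{polar},
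\begin{equation}\label{delay-energy}
\int_Xg^p\,d\mul\approx\sum_{n=1}^\infty\frac{\|\Delta_nu\|_p^p}{l_{n+1}^p}\int_{t_n}^{t_{n+1}}\omega(t)\,dt .
\end{equation}
By \eqref{layer} and $w_{n+1}\approx w_n$, this is comparable to $\sum_nw_n^p\|\Delta_nu\|_p^p$. Thus $u\mapsto F$ is bounded. Since $F_{t_{n+1}}=P_{t_n}u$ tends to $TF$ almost everywhere and to $u$ in $L^p(\bx)$, we have $TF=u$.
\end{proof}

\begin{rem}
Formula \eqref{delay} also gives the nonlinear extension of Gagliardo type in \cite[Theorem 1.2]{KW}. Let $\theta=\lambda=0$ and $u\in L^p(\bx)$. By \eqref{Pn}, there are integers $0=t_0<t_1<\cdots$, depending on $u$, with $\|u-P_{t_n}u\|_p\le2^{-n}\|u\|_p$ for $n\ge1$. The $L^p$-bound for $F$ and \eqref{delay-energy} hold for any choice of levels, with constants independent of that choice. Since $\omega=1$ and $l_{n+1}\ge1$,
\[
\|F\|^p_{N^{1,p}(X,\mu_0)}\lesssim\|u\|_p^p+\sum_{n=1}^\infty\|P_{t_n}u-P_{t_{n-1}}u\|_p^p\lesssim\|u\|_p^p .
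\]
The errors $\|u-P_{t_n}u\|_p$ are summable, so $P_{t_n}u\to u$ almost everywhere. By \eqref{delay}, $TF=u$.
\end{rem}

\end{document}
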